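\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\dd}{\mathrm{d}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\ft}{\mathfrak{t}}

\title{A Short Proof of the Toric Vaisman--Sasaki Correspondence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A theorem of M.~Pilca states that the Sasaki manifold associated to a complete
toric Vaisman manifold is toric. We derive it from two elementary facts. First,
a conformal biholomorphism of a complete locally conformally K\"ahler manifold
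with unit Lee form is an isometry. Second, an isotropic real vector space of
holomorphic vector fields on a Hermitian $n$-fold has dimension at most $n$.
The Sasaki manifold is a leaf of the kernel of the Lee form, and the torus acts
on it by restriction. We also give short proofs of Pilca's converse and of her
theorem on strongly regular compact Vaisman manifolds.
\end{abstract}

\maketitle

\section{Introduction}

Hamiltonian actions have a counterpart in locally conformally K\"ahler (lcK)
geometry, the twisted Hamiltonian actions of I.~Vaisman \cite{V85}; a recent
account is in the book of L.~Ornea and M.~Verbitsky \cite{OV}. M.~Pilca
\cite{P} used them to define toric lcK manifolds. Her main result
\cite[Theorem~4.9]{P} is that the minimal covering of a complete toric Vaisman
manifold is the cone over a toric Sasaki manifold. This was the starting point
for the description of compact toric lcK manifolds by F.~Madani, A.~Moroianu
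and M.~Pilca \cite{MMP}, N.~Istrati \cite{I1}, \cite{I2}, and F.~Belgun,
O.~Goertsches and D.~Petrecca \cite{BGP}.

The proof in \cite{P} has three parts. To see that the torus acts
isometrically, its generators are lifted to the universal covering, where the
classification of the homotheties of a Riemannian cone is applied. That
classification, due to R.~Gini, L.~Ornea, M.~Parton and P.~Piccinni \cite{GOPP}
for a compact base and extended in \cite{P} to a complete base, requires the
metric completion and the incomplete geodesics of the cone. Next, the anti-Lee
field is shown to be central, and is placed in the Lie algebra of the torus by
the bound on the dimension of Hamiltonian tori. Finally, the generators are
lifted to the minimal covering and projected to the Sasaki manifold, and the
resulting $\R^n$-action is shown to be periodic.

For compact manifolds, the first part was later replaced by the uniqueness of
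the Gauduchon metric \cite[Proposition~3.8]{MMP}. The dimension bound is proved
from the principal orbit theorem in \cite[Proposition~3.9]{MMP} and
\cite[Section~4]{I1}, and general lifting results are given in
\cite[Proposition~4.4]{MMP}, \cite[Section~4]{I1} and \cite[Lemma~4.6]{BGP}.
For the theorem on complete manifolds we know of no proof besides the original
one.

The aim of this note is to prove that theorem with none of these tools. The
first part becomes the Cauchy--Schwarz inequality, integrated along the Lee
flow (Lemma~\ref{isom}). The second reduces to the fact that a real holomorphic
function is constant (Lemma~\ref{dim}). In the third, no action has to be
lifted and no period has to be checked, because the Sasaki manifold already
lies in the Vaisman manifold as an invariant leaf. Pilca's main result is
Theorem~\ref{main} below. Her two other theorems,
\cite[Theorems~4.11 and~5.1]{P}, are proved afterwards as
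Theorem~\ref{converse} and Theorem~\ref{regular}. Only definitions are taken
from \cite{P}.

\section{Preliminaries}

All manifolds are connected. A Hermitian manifold $(M^{2n},g,J)$, $n\geq2$,
with fundamental form $\omega=g(\cdot,J\cdot)$ is \emph{lcK} if
$\dd\omega=\theta\wedge\omega$ for a closed $1$-form $\theta$, the \emph{Lee
form}. Since $n\geq 2$, this equation determines $\theta$, and the Lee form of
$e^ug$ is $\theta+\dd u$. We write $B=\theta^\sharp$ for the \emph{Lee field}
and $A=JB$ for the \emph{anti-Lee field}, so that
\begin{equation}\label{antilee}
\iota_A\omega=\theta.
\end{equation}
The manifold is \emph{Vaisman} if $\theta$ is parallel and non-zero. In that
case $g$ is always scaled so that $|\theta|=1$.

\begin{definition}
A \emph{Sasaki manifold} is a Riemannian manifold $(W^{2n-1},g_W)$ together
with a complex structure $J$ on $\cC(W)=\R\times W$, invariant under the
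translations of the coordinate $t\in\R$, for which the cone metric
$4e^{-2t}(\dd t^2+g_W)$ is K\"ahler. Its \emph{Reeb field} is
$\xi=-J\partial_t$. Its \emph{automorphisms} are the isometries of $W$
preserving $\xi$; they act holomorphically on $\cC(W)$, see
\cite[Section~8.1]{BG}. It is \emph{toric} if an $n$-dimensional torus acts
effectively by automorphisms and $\xi$ is a fundamental vector field of the
action.
\end{definition}

Multiplying the cone metric by $e^{2t}$ makes $\cC(W)$ a Vaisman manifold, with
\begin{equation}\label{model}
g=4(\dd t^2+g_W),\qquad \theta=2\,\dd t,\qquad
B=\tfrac12\partial_t,\qquad A=-\tfrac12\xi .
\end{equation}

The \emph{minimal covering} $\pi\colon\widehat M\to M$ of an lcK manifold is
the Galois covering defined by the kernel of the period map $\pi_1(M)\to\R$ of
$\theta$. Thus $\pi^*\theta$ has a primitive, and every non-trivial deck
transformation adds a non-zero constant to it. If $M$ is a complete Vaisman
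manifold, the flow of the parallel field $B$ splits $\widehat M$ as the product
of $\R$ with a level set $W$ of this primitive, and the lifted structure is
\eqref{model} for a Sasaki structure on $W$ (\cite{V79},
\cite[Theorem~4.2]{GOPP}). This is the definition of the \emph{associated
Sasaki manifold}. In particular $B$ is a holomorphic Killing field, and so
$A=JB$ is holomorphic too.

\begin{lemma}\label{isom}
Let $(M,g,J,\theta)$ be a complete lcK manifold with $|\theta|=1$. Then every
conformal biholomorphism $\phi$ of $M$ is an isometry.
\end{lemma}

\begin{proof}
Write $\phi^*g=v^{-2}g$ with $v>0$, so that $\phi^*\theta=\theta-2\,\dd v/v$.
Evaluating on the unit vector $B$ and applying Cauchy--Schwarz, we get
\[
1-\frac{2B(v)}{v}=\theta(\dd\phi(B))\leq|\dd\phi(B)|=\frac1v,
\qquad\text{that is,}\qquad B(v)\geq\frac{v-1}{2}.
\]
Suppose that $v(x)=1+\varepsilon$ with $\varepsilon>0$. By completeness, the
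integral curve $c$ of $B$ starting at $x$ is defined on $[0,\infty)$, and the
inequality gives $v(c(s))\geq1+\varepsilon e^{s/2}$. Hence the length
$\int_0^\infty\dd s/v(c(s))$ of $\phi\circ c$ is finite. By completeness again,
$\phi(c(s))$ converges as $s\to\infty$, and therefore so does $c(s)$. This
contradicts $v(c(s))\to\infty$. Thus $v\leq1$, which means $\phi^*g\geq g$. The
same holds for $\phi^{-1}$, so $\phi^*g=g$.
\end{proof}

\begin{remark}
On a cone, $c$ is a ray running into the apex. The idea behind
Lemma~\ref{isom}, that the apex lies at finite distance and cannot be moved, is
that of \cite[Section~5]{GOPP} and \cite[Proposition~2.6]{P}; see also
F.~Belgun and A.~Moroianu \cite{BM}. The differential inequality lets us use it
directly on $M$.
\end{remark}

\section{Twisted Hamiltonian Torus Actions}

On an lcK manifold put $\dd^\theta=\dd-\theta\wedge\cdot\,$. Then
$\dd^\theta\circ\dd^\theta=0$, and Cartan's formula reads
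\begin{equation}\label{cartan}
\cL_X\omega=\dd^\theta(\iota_X\omega)+\theta(X)\,\omega .
\end{equation}
When a torus $T$ acts with finite kernel, we identify its Lie algebra $\ft$
with the space of fundamental vector fields.

\begin{definition}[\cite{P}]
An action of a torus $T$ on an lcK manifold $M^{2n}$ is \emph{twisted
Hamiltonian} if there is a linear map $\ft\to C^\infty(M)$, $X\mapsto\mu^X$,
such that
\begin{equation}\label{ham}
\iota_X\omega=\dd^\theta\mu^X\quad\text{and}\quad\omega(X,Y)=0
\qquad\text{for all }X,Y\in\ft.
\end{equation}
The manifold is \emph{toric} if it carries an effective, holomorphic, twisted
Hamiltonian action of an $n$-dimensional torus. Toric K\"ahler manifolds are
defined in the same way, with $\theta=0$.
\end{definition}

The second condition in \eqref{ham} is the requirement of \cite{P} that $\mu$
be a Lie algebra homomorphism for the bracket $\{\mu^X,\mu^Y\}=\omega(X,Y)$.
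It can be omitted, see Remark~\ref{isotropy}.

The next lemma is a holomorphic version of the bound on the dimension of
Hamiltonian tori, obtained by a familiar device of complex geometry. The
vector fields in it need not commute, be complete, or generate a compact group.

\begin{lemma}\label{dim}
Let $V$ be a real vector space of holomorphic vector fields on a Hermitian
manifold $M^{2n}$, such that $\omega(X,Y)=0$ for all $X,Y\in V$. Then
$\dim V\leq n$.
\end{lemma}

\begin{proof}
Choose $X_1,\dots,X_k\in V$, with $k$ maximal, which are linearly independent
at some point, and hence on a connected open set $U$. As $g(X_i,JX_j)=0$, the
$2k$ fields $X_j$, $JX_j$ are pointwise independent on $U$. In particular
$k\leq n$. By maximality, any $Y\in V$ can be written on $U$ as $\sum a_jX_j$
with smooth real functions $a_j$. For every tangent vector $Z$ on $U$,
\[
0=(\cL_YJ)Z=\sum_j\bigl(\dd a_j(Z)\,JX_j-\dd a_j(JZ)\,X_j\bigr),
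\]
so the $a_j$ are constant. By the identity theorem, $Y=\sum a_jX_j$ on all of
$M$. Hence $\dim V=k$.
\end{proof}

\section{Toric Vaisman and Toric Sasaki Manifolds}

The two lemmas combine as follows.

\begin{proposition}\label{key}
Let $M^{2n}$ be a complete toric Vaisman manifold with torus $T$. Then $T$
preserves $g$, $\theta$, $A$ and $B$, we have $\theta(X)=0$ for all $X\in\ft$,
and $A\in\ft$.
\end{proposition}

\begin{proof}
For $X\in\ft$, \eqref{cartan} and \eqref{ham} give
$\cL_X\omega=\theta(X)\omega$. So $T$ acts by conformal biholomorphisms. By
Lemma~\ref{isom} it preserves $g$, and with it $\omega$, $\theta$, $A$ and $B$.
The same equation now gives $\theta(X)=0$. By \eqref{antilee} this says that
$\omega(A,X)=0$, so Lemma~\ref{dim} applies to $\ft+\R A$. Since $\dim\ft=n$,
it follows that $A\in\ft$.
\end{proof}

\begin{theorem}[{\cite[Theorem~4.9]{P}}]\label{main}
Let $M^{2n}$ be a complete Vaisman manifold, with minimal covering
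$\pi\colon\cC(W)\to M$. If $M$ is toric, then so is the associated Sasaki
manifold $W$.
\end{theorem}

\begin{proof}
Non-trivial deck transformations shift $t$, so $\pi$ is injective on
$\{0\}\times W$. The image is a whole leaf of $\ker\theta$, because a path
tangent to $\ker\theta$ lifts to a path on which $t$ is constant. We identify
$W$ with this leaf.

By Proposition~\ref{key}, the orbits of $T$ are tangent to $\ker\theta$. They
are connected, so the action restricts to $W$. The restriction is smooth, since
a smooth map with values in a leaf is smooth as a map to that leaf
\cite[Theorem~1.62]{W}. It preserves $g_W=\frac14g|_W$ and $\xi=-2A|_W$, and
$\xi$ is a fundamental vector field because $A\in\ft$. Finally, $T$ commutes
with the flow of $B$, and the translates of $W$ under this flow cover $M$. So
an element acting trivially on $W$ acts trivially on $M$, and the action on $W$
is effective.
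\end{proof}

The identification of $W$ with a leaf is known, see \cite[Section~2.2]{BGP}.
Here it takes the place of the lifting and periodicity arguments of \cite{P}.

\begin{remark}\label{isotropy}
In \cite{MMP} and \cite{I1} the condition $\omega(X,Y)=0$ is not part of the
definition. Theorem~\ref{main} holds for that definition as well. Indeed, the
invariance of $\omega$ and the vanishing of $\theta$ on $\ft$ were obtained
without it. The function $\omega(X,Y)=Y(\mu^X)$ is then constant on each orbit,
and it vanishes where the restriction of $\mu^X$ to that orbit is maximal.
\end{remark}

We turn to the converse. Let $\beta=g(A,\cdot)=-\iota_B\omega$. On a Vaisman
manifold $\cL_B\omega=0$, so \eqref{cartan} with $X=B$ is the classical
identity
\begin{equation}\label{exact}
\omega=\dd\beta-\theta\wedge\beta .
\end{equation}
It provides momentum maps in the standard way, compare \cite[Lemma~4.4]{P},
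\cite[Section~3]{I1} and \cite[Section~3]{BGP}.

\begin{lemma}\label{moment}
Let an $n$-dimensional torus $T$ act by holomorphic isometries on a Vaisman
manifold $M^{2n}$, with finite kernel $F$ and with $\theta(X)=0$ for all
$X\in\ft$. Then the action of $T/F$ makes $M$ toric.
\end{lemma}

\begin{proof}
Put $\mu^X=-\beta(X)$. Since $\cL_X\beta=0$, we have
$\iota_X\dd\beta=\dd\mu^X$, and \eqref{exact} gives
$\iota_X\omega=\dd\mu^X-\mu^X\theta$. The function $\mu^X$ is $T$-invariant, so
$\omega(X,Y)=Y(\mu^X)=0$ for $Y\in\ft$.
\end{proof}

\begin{theorem}[{\cite[Theorem~4.11]{P}}]\label{converse}
Let $W$ be a complete toric Sasaki manifold with torus $T$, and let $T$ act on
$\cC(W)$ through the factor $W$. Suppose that a discrete group $\Gamma$ acts
freely and properly discontinuously on the K\"ahler cone by holomorphic
homotheties, and commutes with $T$. Then $\cC(W)/\Gamma$ is a toric Vaisman
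manifold.
\end{theorem}

\begin{proof}
The Vaisman metric \eqref{model} is complete, so by Lemma~\ref{isom} it is
$\Gamma$-invariant and descends to the quotient. The action of $T$ descends as
well. It is holomorphic, isometric and tangent to $\ker\theta$, and its kernel
is finite because a non-zero fundamental vector field projects to a non-zero
one. Now apply Lemma~\ref{moment}.
\end{proof}

\section{The Strongly Regular Compact Case}

Let $M^{2n}$ be a \emph{strongly regular} compact Vaisman manifold: the flows
of $A$ and $B$ are circle actions, and their joint orbits are the fibres of a
submersion $p\colon M\to\overline M$. The quotient inherits a Hermitian
structure $(\bar g,\bar J)$ for which $p$ is a holomorphic Riemannian
submersion, see \cite{V82}. The fields $A$, $B$ form an orthonormal frame of
the vertical bundle, so $\omega=p^*\bar\omega-\theta\wedge\beta$. Together with
\eqref{exact}, we have
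\begin{equation}\label{bundle}
g=\theta^2+\beta^2+p^*\bar g,\qquad \dd\beta=p^*\bar\omega .
\end{equation}
In particular $\overline M$ is K\"ahler.

\begin{theorem}[{\cite[Theorem~5.1]{P}}]\label{regular}
A strongly regular compact Vaisman manifold $M$ is toric if and only if its
K\"ahler quotient $\overline M$ is toric.
\end{theorem}

\begin{proof}
Let $M$ be toric. By Proposition~\ref{key}, the action of $T$ descends to a
holomorphic action on $\overline M$. If $X\in\ft$ projects to $\overline X$,
the $T$-invariant function $-\beta(X)$ has differential
$\iota_X\dd\beta=p^*(\iota_{\overline X}\bar\omega)$. It is therefore constant
on the fibres, and descends to an invariant Hamiltonian of $\overline X$. If
$\overline X=0$, then $\beta(X)$ is constant and $X=\beta(X)A$. As $A\in\ft$,
the kernel of the action on $\overline M$ has Lie algebra $\R A$. The quotient
of $T$ by this kernel is an $(n-1)$-dimensional torus, which makes
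$\overline M$ toric.

Conversely, let $\overline M$ be toric. The action has a fixed point $\bar x$:
take a maximum point of the Hamiltonian of a dense one-parameter subgroup.
Choose a basis $\overline X_1,\dots,\overline X_{n-1}$ of the Lie algebra whose
flows have period $1$, and normalize the Hamiltonians $f_j$ by $f_j(\bar x)=0$,
as is customary when lifting circle actions to line bundles. Define vector
fields $Z_j$ on $M$ by
\[
p_*Z_j=\overline X_j,\qquad\theta(Z_j)=0,\qquad\beta(Z_j)=-f_j\circ p.
\]
By Cartan's formula and \eqref{bundle}, $Z_j$ preserves $\theta$ and $\beta$.
It also preserves $p^*\bar g$ and $p^*\bar\omega$, hence $g$, $\omega$, $J$ and
$A$. The bracket $[Z_j,Z_k]$ vanishes, because it is annihilated by $p_*$, by
$\theta$, and by $\beta$:
\[
\beta([Z_j,Z_k])=Z_j(\beta(Z_k))=\bar\omega(\overline X_j,\overline X_k)\circ p=0 .
\]
At a point $x\in p^{-1}(\bar x)$ we have $Z_j(x)=0$. The time-one map of $Z_j$
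is thus an isometry which fixes $x$ and preserves $\theta$, $\beta$ and $p$.
Its differential at $x$ is the identity, so it is the identity.

The field $A$ is holomorphic, and it preserves $\omega$ by \eqref{antilee} and
\eqref{cartan}. Hence the linearly independent fields $A,Z_1,\dots,Z_{n-1}$
generate an action of an $n$-dimensional torus to which Lemma~\ref{moment}
applies.
\end{proof}

\end{document}
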